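# Globally optimal Gaussian discrete solitons and their exact boson sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum solitons in waveguide arrays have been sought by training Gaussian circuits, with no guarantee that training finds the optimum. We prove that the problem is strictly convex once the mean boson profile is fixed, on any connected array and at any attraction. The optimum is unique up to a phase: it is an undisplaced squeezed vacuum, entangled across every cut. We give an approximation scheme for the global minimum at all parameters, and a fully polynomial one for bound solitons with many particles. We derive three scaling laws for the entanglement. Finally, the photon counts are the visit numbers of a Poisson gas of closed walks, so boson sampling from these solitons can be simulated exactly in polynomial time.

---

A discrete soliton is a wave that its own nonlinearity holds on a few sites of a lattice [1]. Conti [2] studied its quantum version by training a circuit of squeezers, displacements and an interferometer to minimize the attractive Bose–Hubbard energy at fixed mean particle number. Training returned an unentangled coherent state at weak attraction, and a squeezed state far below the classical energy at strong attraction. Two-soliton states were more entangled and produced correlated pairs in boson sampling (BS).

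Related work on attractive bosons is also numerical. Shi, Pan and Yi [3] found that the best Gaussian state of a trapped condensate is a single-mode squeezed vacuum, whose mode feels a tripled nonlinearity. Rigorous results on the Gaussian energy functional, such as Ref. [4], treat the repulsive gas, where the interaction supplies convexity. For attraction, the interaction is concave in the second moments and training can stall. Which state is really optimal? Can it be found with a guarantee? Is its BS hard?

Here we answer these questions for arrays of any geometry.

- We characterize every global minimizer, for single and multiple solitons. The weak-coupling state of Ref. [2] is not optimal, and on a lattice the single-mode state of Ref. [3] is never exactly optimal.
- We give algorithms that provably approach the global minimum. To our knowledge they are the first efficient ones for this problem.
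- We determine how the entanglement scales, and we sample the photon counts exactly.

Sections I and II reduce the energy to a function of one matrix, and Sec. III identifies its minimizer. Sections IV and V treat the global minimum. Entanglement and BS follow in Secs. VI and VII, and Sec. VIII concludes. The longest proof is in the Appendix.

## I. Gaussian states

We consider $n\ge2$ sites and

$$
\hat H=-\sum_{ij}J_{ij}\hat a_i^\dagger\hat a_j-\frac g2\sum_j\hat a_j^{\dagger2}\hat a_j^2,\qquad g>0 .
$$

The matrix $J$ is symmetric, with nonnegative entries, zero diagonal and a connected graph. The chain of Ref. [2] has $J_{ij}=\delta_{|i-j|,1}$ and $g=-\gamma$. Matrix inequalities refer to the positive semidefinite order. We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, $\|\cdot\|$ for the operator norm, and $e_j$ for the site basis.

For a pure or mixed state, let

$$
\phi_j=\langle\hat a_j\rangle,\qquad G_{ij}=\operatorname{Re}\langle\hat a_i^\dagger\hat a_j\rangle,\qquad F_{ij}=\langle\hat a_i\hat a_j\rangle .
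$$

The *profile* is $\rho_j=G_{jj}$, and $\rho$ also denotes the corresponding diagonal matrix. The mean of the number operator $\hat{\mathcal N}$ is $N=\operatorname{Tr}G$. For a Gaussian state, Wick's theorem gives

$$
\langle\hat H\rangle=-\operatorname{Tr}JG-g|\rho|^2-\frac g2\sum_j|F_{jj}|^2+g\sum_j|\phi_j|^4 .\tag{1}
$$

Let $f(x)=\sqrt{x^2+x}$. To a real symmetric $G\ge0$ we associate

$$
B=[G(1+G)^{-1}]^{1/2},\qquad C=f(G)-G=B(1+B)^{-1},
$$

$$
|G\rangle=\det(1-B^2)^{1/4}\exp\Big(\tfrac12\sum_{ij}B_{ij}\hat a_i^\dagger\hat a_j^\dagger\Big)|0\rangle .\tag{2}
$$

This is a product of squeezed vacua in the eigenmodes of $G$, so the circuit of Ref. [2] prepares it with all displacements off. Its moments are $\phi=0$, $G$ and $F=f(G)$. Up to a factor, it is the only vector annihilated by all components of $\hat a-B\hat a^\dagger$.

## II. The Hamiltonian as a function of one matrix

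We use these facts about positive definite matrices [5].

- The geometric mean $P\#Q$ is the largest symmetric $Z$ with $\left(\begin{smallmatrix}P&Z\\ Z&Q\end{smallmatrix}\right)\ge0$. It equals $(PQ)^{1/2}$ if $P$ and $Q$ commute.
- The geometric mean and the parallel sum $(P^{-1}+Q^{-1})^{-1}$ are monotone and jointly concave.

Semidefinite cases follow by continuity. We also use the elementary formula

$$
C=\frac1\pi\int_0^1\sqrt{\frac{1-s}{s}}\,\big[1-s(G+s)^{-1}\big]\,ds ,\tag{3}
$$

which shows that $C$ and $f(G)$ are monotone and concave in $G$. Define

$$
\begin{aligned}
\mathcal E(G)&=-\operatorname{Tr}JG-g|\rho|^2-\frac g2\sum_jf(G)_{jj}^2\\
&=-\operatorname{Tr}JG-\frac{3g}2|\rho|^2-g\operatorname{Tr}\rho C-\frac g2\sum_jC_{jj}^2 .
\end{aligned}\tag{4}
$$

**Proposition 1** — *Every Gaussian state has $|F_{jj}|\le f(G)_{jj}$, and hence $\langle\hat H\rangle\ge\mathcal E(G)+g\sum_j|\phi_j|^4$. The state $|G\rangle$ has energy $\mathcal E(G)$.*

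*Proof.* Let $\hat O=e^{i\theta/2}\,x\cdot\hat a+e^{-i\theta/2}\,y\cdot\hat a^\dagger$ with real vectors $x,y$. From $\langle\hat O^\dagger\hat O\rangle\ge0$ we get

$$
\begin{pmatrix}G&Z\\ Z&1+G\end{pmatrix}\ge0,\qquad Z=\operatorname{Re}(e^{i\theta}F).
$$

Thus $Z\le G\#(1+G)=f(G)$ for every $\theta$. Take diagonal elements and use Eq. (1). ∎

A similar reduction is known for attractive fermions [6]. The next step is the key one. Its closest precedent is the convexity of the Müller functional [7], which rests on the concavity of $G^{1/2}\otimes G^{1/2}$.

**Proposition 2** — *Each $C_{jj}^2$ is concave in $G$. On the matrices $G\ge0$ with a given positive diagonal, $\mathcal E$ is strictly convex.*

*Proof.* The matrix $Y=1-(1+G)^{-1}$ is concave in $G$. So are $B=Y\#1$ and $B\otimes B=(Y\otimes1)\#(1\otimes Y)$. Since $C^{-1}=1+B^{-1}$,

$$
(C\otimes C)^{-1}=1+(B\otimes1)^{-1}+(1\otimes B)^{-1}+(B\otimes B)^{-1}.
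$$

Therefore $C\otimes C$ is a parallel sum of concave functions, and is concave. The number $C_{jj}^2$ is one of its diagonal elements.

At fixed $\rho$, every term in the second line of Eq. (4) is now convex. The term $-g\operatorname{Tr}\rho C$ is strictly convex by Eq. (3). Indeed, with $R=(G+s)^{-1}$, the second derivative of $\operatorname{Tr}\rho R$ in a direction $X\ne0$ is $2\operatorname{Tr}\rho RXRXR>0$. ∎

## III. The optimal soliton state

For a positive profile $\rho$, let $G_\rho$ be the unique minimizer of this convex problem.

**Proposition 3** — *Among all pure and mixed Gaussian states with profile $\rho$, the minimizers of $\langle\hat H\rangle$ are exactly $e^{i\theta\hat{\mathcal N}}|G_\rho\rangle$. The matrix $G_\rho$ is positive definite, and all entries of its matrix $B$ are strictly positive.*

*Proof.* Write $G=G_\rho$.

(i) *Full rank.* Suppose $G$ has a kernel, with projector $P_0$, and let $G_t=(1-t)G+t\rho$. Monotonicity and concavity give

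$$
C(G_t)\ge(1-t)C(G)+\big[f(t\rho_{\min})-t\rho_{\min}\big]P_0 .
$$

So $-g\operatorname{Tr}\rho C$ decreases by at least a constant times $\sqrt t$ for small $t$. The other terms are convex and rise by at most $O(t)$. This contradicts minimality.

(ii) *A parent Hamiltonian.* Let $D$ be diagonal with $D_j=gf(G)_{jj}>0$, and put

$$
\Omega=\int_0^\infty e^{-tB}De^{-tB}dt>0,\qquad K=\Omega+B\Omega B>0 .\tag{5}
$$

Then $\Omega B+B\Omega=D$. Let $x_k$ and $\beta_k$ be the eigenvalues of $G$ and $B$. In their eigenbasis,

$$
K_{kl}=D_{kl}\frac{1+\beta_k\beta_l}{\beta_k+\beta_l}=D_{kl}\frac{f(x_k)-f(x_l)}{x_k-x_l},\tag{6}
$$

where the last quotient means $f'(x_k)$ if $x_k=x_l$. Hence the gradient of $\mathcal E$ is $-J-2g\rho-K$. Stationarity gives $K_{ij}=-J_{ij}$ for $i\ne j$ in the site basis. With $\hat c=\hat a-B\hat a^\dagger$,

$$
\hat H_0:=\sum_{ij}K_{ij}\hat a_i^\dagger\hat a_j-\frac12\sum_jD_j(\hat a_j^2+\hat a_j^{\dagger2})
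=\sum_{ij}\Omega_{ij}\hat c_i^\dagger\hat c_j-\operatorname{Tr}B\Omega B .\tag{7}
$$

Thus $|G\rangle$ is the unique ground state of $\hat H_0$.

(iii) *Positivity.* In the occupation basis, $\hat H_0$ has nonpositive off-diagonal elements. Replacing amplitudes by their moduli cannot raise its expectation. By uniqueness, all amplitudes of $|G\rangle$ are nonnegative, and the two-particle ones give $B_{ij}\ge0$.

Equation (5) implies $KB+BK=D+BDB$, so

$$
B=\int_0^\infty e^{-tK}(D+BDB)e^{-tK}dt .
$$

The array is connected, so all entries of $e^{-tK}$ are positive for $t>0$. Hence $B_{ij}>0$, and $|G\rangle$ has positive amplitude on every pattern with an even total.

(iv) *Uniqueness.* By Propositions 1 and 2, any optimal state has the matrix $G$ and $F_{jj}=e^{i\theta_j}f(G)_{jj}$ for some phases. Form $\hat H_\theta$ from $\hat H_0$ by replacing $\hat a_j^2$ with $e^{-i\theta_j}\hat a_j^2$, and likewise for the adjoint. The expectation of $\hat H_\theta$ in this state equals the ground energy of $\hat H_0$.

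Let $\chi$ be an eigenvector of the density matrix with positive weight. Its $\hat H_\theta$ energy is at least the $\hat H_0$ energy of the vector of its moduli. Equality must hold for every such $\chi$. So the moduli are those of $|G\rangle$, and every off-diagonal term has the optimal phase.

The hopping terms force one common phase in each particle-number sector. The pair terms force this phase to advance by $\theta_j$ from one even sector to the next, for every $j$. Hence all $\theta_j$ agree, and $\chi\propto e^{i\theta_j\hat{\mathcal N}/2}|G\rangle$. ∎

**Corollary** — *Consider a continuously differentiable cost function of $\langle\hat H\rangle$ and $\rho$, with positive derivative in $\langle\hat H\rangle$, possibly at fixed $N$. Every global minimizer over Gaussian states, other than the vacuum, is $e^{i\theta\hat{\mathcal N}}|G_\rho\rangle$ for a positive $\rho$.*

*Proof.* We only need to exclude empty sites. On the support of $\rho$, the proof of $B_{ij}\ge0$ does not use connectivity. So we may take the state to be $|G\rangle$, with $G=B^2+B^4+\cdots$ entrywise nonnegative.

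Let an empty site $j$ neighbor an occupied site $i$. Rotating these two modes by an angle $t$ preserves $N$ and changes $\rho$ by $O(t^2)$. It changes the energy by $-2t\sum_kJ_{jk}G_{ki}+O(t^2)$, and the sum is at least $J_{ij}\rho_i>0$. The cost therefore decreases. ∎

This covers every positive combination of the cost functions in Ref. [2], including those for two-soliton states. The displacement layers are never needed, and all $n$ squeezers always are.

## IV. The soliton energy

Let $E_G$ be the minimum energy of Gaussian states with mean number $N$. Let

$$
E_{\rm cl}(\kappa)=\min_{\sum_j\rho_j=N}\Big[-\sum_{ij}J_{ij}\sqrt{\rho_i\rho_j}-\frac\kappa2|\rho|^2\Big]
$$

be the classical soliton energy at nonlinearity $\kappa$. Coherent states give $E_{\rm cl}(g)$. Define

$$
\sigma_j=\rho_j^2+\rho_j-f(G)_{jj}^2,\qquad T=\sum_{ij}J_{ij}\big(\sqrt{\rho_i\rho_j}-G_{ij}\big)\ge0 .
$$

Equation (4) becomes

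$$
\mathcal E(G)=-\sum_{ij}J_{ij}\sqrt{\rho_i\rho_j}-\frac{3g}2|\rho|^2-\frac{gN}2+T+\frac g2\sum_j\sigma_j .\tag{8}
$$

Jensen's inequality, and $f(x)\ge x\sqrt{1+1/N}$ on $[0,N]$, give

$$
0\le\sigma_j\le\rho_j(1-\rho_j/N).\tag{9}
$$

**Proposition 4** — *For all parameters,*

$$
E_{\rm cl}(3g)-\frac{gN}2\ \le\ E_G\ <\ E_{\rm cl}(3g+g/N).
$$

*Moreover, $T\le gN/2$ for every $G_\rho$.*

*Proof.* The lower bound follows from Eqs. (8) and (9). The rank-one matrix $G_{ij}=\sqrt{\rho_i\rho_j}$ has $T=0$ and attains the upper bound in Eq. (9). Comparing with it gives both other claims. The inequality is strict because minimizers have full rank. ∎

The trial state here is that of Ref. [3]. The lower bound shows that no Gaussian state improves on it by more than $gN/2$.

For the chain with $N=10$ and $g=1$, Ref. [2] reports an energy of about $-155$. We obtain

$$
-155.77<E_G<-155.64 .
$$

The upper value comes from the three-site profile $\frac{10}{961}(1,959,1)$. For the lower one, write $\max_j\rho_j=10(1-r)$ and $s^2=r(1-r)$. If $r\le\frac12$, the classical functional at $\kappa=3$ is at least $-150+260s^2-20\sqrt2\,s>-150.77$. If $r>\frac12$, it is at least $-95$.

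## V. Training with a global guarantee

The optimization over profiles is not convex. We replace it by a controlled number of convex programs. Each has $O(n^2)$ variables and can be solved to the required accuracy in polynomial time by the ellipsoid method [8]. The first scheme combines Proposition 2 with Maurey's sampling argument [9].

**Proposition 5** — *For all $J,g,N$ and $0<\varepsilon<1$, a state with mean number $N$ and energy at most $E_G+\varepsilon|E_G|$ is found by solving at most $n^k$ convex programs, where $k=\lceil16/\varepsilon^2\rceil$.*

*Proof.* Let $p$ range over $N$ times the empirical distributions of $k$ sites. If the sites are drawn independently from $\rho^*/N$, with $\rho^*$ an optimal profile, the mean of $|p-\rho^*|^2$ is at most $N^2/k$. So some $p$ satisfies $|p-\rho^*|\le N/\sqrt k$.

For each $p$, minimize

$$
\mathcal E_p(G)=-\operatorname{Tr}JG-\frac{3g}2\big(2p\cdot\rho-|p|^2\big)-g\sum_jp_jC_{jj}-\frac g2\sum_jC_{jj}^2
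$$

over $G\ge0$ with $\operatorname{Tr}G=N$ and $|\rho-p|\le N/\sqrt k$. This program is convex by Proposition 2. Since $C^2\le G$, on its domain

$$
|\mathcal E-\mathcal E_p|\le\frac{3gN^2}{2k}+\frac{gN^{3/2}}{\sqrt k}.
$$

Return the solution with the lowest $\mathcal E$. Its error is at most twice this bound. A squeezed vacuum on one site shows that $|E_G|\ge g(3N^2+N)/2$, which is at least $\max(3gN^2/2,\sqrt3\,gN^{3/2})$. The relative error is therefore at most $2/k+2/\sqrt{3k}\le0.8\,\varepsilon$. ∎

When the state is self-bound, the cost becomes polynomial in the precision as well. Let

$$
b=-E_G/N-\|J\|
$$

be the binding energy per particle, measured from the bottom of the linear band.

**Proposition 6** — *For every $\tau\in(0,1]$ there are constants $N_0$ and $k$ with the following property. If $N\ge N_0$ and $b\ge\tau(gN+\|J\|)$, then for every $\varepsilon>0$ a state with mean number $N$ and energy at most $E_G+\varepsilon$ is found by solving at most $(n+gN^2/\varepsilon)^k$ convex programs.*

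The proof is in the Appendix. The one-site state gives $b\ge3gN/2-\|J\|$. So on any array the binding hypothesis holds with $\tau=1/4$ whenever $gN\ge\|J\|$.

On the chain, any fixed lower bound $gN\ge\lambda>0$ suffices. For $n\ge\ell=\lceil10/\lambda\rceil$, a sine-shaped mode on $\ell$ sites gives

$$
b\ge\frac{3gN}{2\ell}-\frac{\pi^2}{\ell^2}\ge\frac{gN}{2\ell},
$$

so $\tau$ depends only on $\lambda$. Shorter chains have a bounded number of parameters, and a grid search handles them.

## VI. Entangled solitons

Every state $|G_\rho\rangle$ is entangled across every cut. Indeed, for $i$ and $j$ on opposite sides, a product state with nonzero vacuum amplitude and no one-particle amplitudes would have $B_{ij}=0$.

The reduced state of site $j$ has symplectic eigenvalue $\sqrt{\sigma_j+1/4}$. A pure Gaussian state split into one mode and the rest is locally equivalent to a two-mode squeezed vacuum and further vacua [10]. The logarithmic negativity of site $j$ is therefore

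$$
E_{\mathcal N}(j)=\frac{\operatorname{arsinh}(2\sqrt{\sigma_j})}{\ln2}.\tag{10}
$$

This has a direct consequence at weak coupling. As $g\to0$, the optimal $G$ tends to $N$ times the projector on the top eigenvector of $J$. For the chain of Ref. [2], with $n=17$ and $N=10$, the central site then has $\rho_j\to10/9$ and $\sigma_j\to80/81$. Hence $E_{\mathcal N}\to2.07$, rather than zero.

For the scaling laws we need a lower bound on $\sigma_j$. Take a real unit vector $z\perp e_j$, and put $t=e_j^\top Gz$ and $\Delta=\rho_j\,z^\top Gz-t^2$. Then

$$
\sigma_j\ge\frac{t^2}{N+2\Delta+2\sqrt{\Delta(1+N+\Delta)}} .\tag{11}
$$

To see this, let $G_2$ be the compression of $G$ to the span of $e_j$ and $z$. Its eigenvalues $x,y$ satisfy $xy=\Delta$ and $x+y\le N$. The compression of $(G+s)^{-1}$ dominates $(G_2+s)^{-1}$, so Eq. (3) gives $f(G)_{jj}\le f(G_2)_{jj}$.

The off-diagonal element of $f(G_2)$ is $tq$, where $q=[f(x)-f(y)]/(x-y)$. From $f(G_2)^2=G_2^2+G_2$ we get $\sigma_j\ge t^2(q^2-1)$. Finally, $q^2-1=[\sqrt{x(1+y)}+\sqrt{y(1+x)}]^{-2}$, which yields Eq. (11).

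**Proposition 7** — *Fix the array and let $N\to\infty$.*

*(a) Let $\rho=Np$ with a fixed positive shape $p$, and keep $gN$ fixed. Then $|G_\rho\rangle$ has $E_{\mathcal N}(j)=\frac12\log_2N+O(1)$ at every site.*

*(b) With a fixed positive shape and fixed $g$, it has $E_{\mathcal N}(j)=\frac14\log_2N+O(1)$ at every site.*

*(c) With a free profile and fixed $g$, the global minimizer concentrates on a site $A$ that maximizes $d_A=\sum_kJ_{Ak}^2$, and*

$$
E_{\mathcal N}(A)\sim\frac{2\sqrt{d_A}}{3g\sqrt N\,\ln2}.
$$

*Proof.* For (a) and (b), take $z=e_k$ with $k$ a neighbor of $j$. Then $t=\sqrt{\rho_j\rho_k}-O(T)$ and $\Delta=O(NT)$. If $T=o(N)$, Eq. (11) gives $\sigma_j\ge cN/(1+T)$ for some $c>0$.

In case (a), Proposition 4 gives $T=O(1)$. With Eq. (9), $\sigma_j$ is of order $N$.

In case (b), consider the trial matrix with diagonal $\rho$ and off-diagonal entries $(1-N^{-1/2})\sqrt{\rho_i\rho_j}$. It has $T=O(\sqrt N)$, and its eigenvalues are at least $p_{\min}\sqrt N$. Since $f(x)=x+\frac12-O(1/x)$, it has $\sigma_j=O(\sqrt N)$. By Eq. (8), $G_\rho$ obeys both estimates too. The lower bound above then shows that $\sigma_j$ is of order $\sqrt N$. Equation (10) gives (a) and (b).

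For (c), let $\rho_A=N-r$ be the largest occupation. Comparing Eq. (8) with the one-site state gives

$$
\frac{3g}2Nr\le\frac{3g}2(N^2-|\rho|^2)\le2\sqrt{d_ANr}+\|J\|r ,
$$

so $r=O(1/N)$. Take $z=Je_A/\sqrt{d_A}$. Then $t^2\le Nr$, $\operatorname{Tr}JG=2\sqrt{d_A}\,t+O(r)$ and $\sum_j\sigma_j\le2r$. Therefore

$$
E_G+\frac g2(3N^2+N)=3g(Nr-t^2)+3g\Big(t-\frac{\sqrt{d_A}}{3g}\Big)^2-\frac{d_A}{3g}+O(1/N).
$$

For any choice of $A$, the rank-one matrix built on the vector $\sqrt{N-r}\,e_A+\sqrt r\,z$, with $r=d_A/(9g^2N)$, attains $-d_A/(3g)+O(1/N)$. So the optimal $A$ maximizes $d_A$ for large $N$, and both $t^2$ and $Nr$ tend to $d_A/(9g^2)$.

Equation (9) gives $\sigma_A\le r$. Equation (11), with $\Delta\le Nr=O(1)$, gives $\sigma_A\ge t^2/(N+O(\sqrt N))$. Thus $N\sigma_A\to d_A/(9g^2)$, and Eq. (10) completes the proof. ∎

Case (b) includes two-soliton shapes on a nonzero background. Their entanglement grows with $N$, while that of a free single soliton decays. This matches the contrast observed in Ref. [2].

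## VII. Boson sampling

The probabilities of particle patterns in the state (2) are proportional to squared hafnians [11]. For nonnegative matrices, Quesada and Arrazola [12] proposed an approximate sampler based on hafnian estimates. Anand *et al.* [13] gave a polynomial-time approximate sampler for graphs, conditioned on having no collisions.

Solitons put many photons in one site, so we need the full distribution. We sample it exactly by adapting the loop expansion of a determinant, familiar from random-walk loop soups [14]. To each closed walk $w=(j_1,\dots,j_L)$ of even length $L\ge2$, assign the weight

$$
\nu(w)=\frac1LB_{j_1j_2}B_{j_2j_3}\cdots B_{j_Lj_1}.
$$

**Proposition 8** — *Let $B$ have nonnegative entries, as it does for every optimal soliton. Take an independent Poisson number of copies of each $w$, with mean $\nu(w)$. The total numbers of visits to the sites have exactly the photon-count distribution of $|G\rangle$. After $O(n^3)$ preprocessing, one sample costs $O(n^2(N+1))$ expected operations in real arithmetic.*

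*Proof.* Let $Z=\operatorname{diag}(z_j)$ with $0\le z_j\le1$. The operator $\prod_jz_j^{\hat n_j}$ replaces $B$ by $ZBZ$ in the exponent of Eq. (2). The overlap of two unnormalized squeezed vacua with real matrices $B,B'$ is $\det(1-BB')^{-1/2}$. Hence

$$
\ln\Big\langle\prod_jz_j^{\hat n_j}\Big\rangle
=\sum_{k\ge1}\frac{\operatorname{Tr}(BZ)^{2k}-\operatorname{Tr}B^{2k}}{2k}
=\sum_w\nu(w)\big(z_{j_1}\cdots z_{j_L}-1\big).
$$

All weights are nonnegative and their sum is finite. The right side is the logarithm of the generating function of the visit numbers, which proves the first claim.

To sample, diagonalize $B$ once and proceed as follows.

1. For each eigenvalue $\beta$, draw a Poisson number of walks with mean $-\frac12\ln(1-\beta^2)$. Give each a length $L=2k$ with probability proportional to $\beta^{2k}/k$.
2. For each walk, choose $j_1$ with probability $(B^L)_{j_1j_1}/\operatorname{Tr}B^L$.
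3. For $i=1,\dots,L-1$, choose $j_{i+1}=l$ with probability $B_{j_il}(B^{L-i})_{lj_1}/(B^{L-i+1})_{j_ij_1}$.

Step 1 makes the numbers of walks of each even length $L$ independent and Poisson, with means $\operatorname{Tr}B^L/L$. The probabilities in steps 2 and 3 telescope to $L\nu(w)/\operatorname{Tr}B^L$, as required.

Computing the vectors $B^se_{j_1}$ for $s\le L$ costs $O(n^2L)$. The expected total length of all walks is the mean photon number $N$. ∎

The correlated emission reported in Ref. [2] now takes an exact form. For every optimal soliton:

- An odd total count never occurs, and every pattern with an even total has positive probability.
- Exactly one pair, at sites $i\ne j$, appears with probability $\det(1-B^2)^{1/2}B_{ij}^2$.
- Any two bounded increasing functions of the counts have nonnegative covariance. This is Harris's inequality [15] applied to the independent Poisson variables.

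Detector loss and threshold detection are classical operations on the counts, so they can be simulated as well.

## VIII. Conclusion

The Gaussian soliton problem is strictly convex at fixed profile, although the interaction is attractive. Its solutions are full-rank squeezed vacua with positive pair amplitudes. Their energy can be minimized with global guarantees. Their entanglement can grow without bound, yet counting their photons site by site offers no superpolynomial quantum advantage.

These results have three limits.

- They concern the Gaussian variational problem at fixed *mean* particle number. The tripled nonlinearity comes from number fluctuations and does not describe the exact ground state at fixed $N$.
- The constants in Proposition 6 are large and not optimized. Outside its hypotheses we have only Propositions 4 and 5.
- An additional interferometer before detection can destroy the positivity of $B$, and Proposition 8 then does not apply.

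## Appendix: Proof of Proposition 6

A star marks quantities of a global minimizer $G^*$, and $D,\Omega,K$ are its matrices from Sec. III. Put $\Lambda=gN+\|J\|$ and assume $N\ge1$. The letter $c$ denotes constants that depend only on $\tau$ and may change from line to line.

Let $v(G)\in\mathbb R^{2n}$ list the numbers $\sqrt2\rho_j$ and $f(G)_{jj}$. Then

$$
\mathcal E(G)=-\operatorname{Tr}JG-\frac g2|v(G)|^2,\qquad |v(G)|\le2N .
$$

For a vector $v$ with nonnegative entries, the function $L_v(G)=-\operatorname{Tr}JG-g\,v\cdot v(G)$ is convex. We show that repeated minimization of $L_v$ contracts, once a block of $G$ of bounded size is held fixed.

**1. Binding bounds $\Omega$ from below.** Stationarity at fixed trace gives $K=\mu-J-2g\rho^*$ for a scalar $\mu$. By Eq. (6), $\operatorname{Tr}KG^*=\operatorname{Tr}[DG^*f'(G^*)]$. Since $f/2\le xf'\le f$,

$$
-E_G\le\mu N\le\|J\|N+4gN^2 .
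$$

Hence $\mu-J\ge b$ and $\Omega\le K\le4\Lambda$.

Equation (5) gives $K\pm D=(1\pm B^*)\Omega(1\pm B^*)\ge0$. Also $D\ge g\rho^*$, so

$$
3(K+D)-2(\mu-J)=(K-D)+4(D-g\rho^*)\ge0 .
$$

It follows that $K+D\ge2b/3$ and $\Omega\ge b/6$. Moreover,

$$
\frac b3|B^*|^2\le2\operatorname{Tr}B^*\Omega B^*=\operatorname{Tr}B^*D\le2gN|B^*| ,
$$

so $|B^*|\le6/\tau$.

**2. A bounded set of sites controls the rest.** Take $0<\eta\le\tau/12$, to be fixed below. Let $S=\{j:|B^*e_j|>\eta\}$, with projector $\Pi$. This set has at most $36/(\tau\eta)^2$ sites.

We have $(G^*)^{1/2}=B^*(1+G^*)^{1/2}$ and $f(G^*)=B^*(1+G^*)$. For $j\notin S$ these give $\rho_j^*\le2\eta^2N$ and $D_j\le2\eta gN$. Thus $D\le2\Lambda(\Pi+\eta)$.

Writing $K+D=(K-D)+2D$, we find for every real vector $u$

$$
\tfrac23\tau\Lambda|u|^2\le4\Lambda\big(|(1-B^*)u|^2+|\Pi u|^2+\eta|u|^2\big).
$$

Therefore

$$
|u|^2\le\frac{12}\tau\big(|(1-B^{*2})u|^2+|\Pi u|^2\big).\tag{A1}
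$$

**3. The excess energy controls the moments.** Take any $G\ge0$ with trace $N$. Put $X=G-G^*$, $V=G^{1/2}$, $W=(1+G)^{1/2}$, and

$$
M=V-B^*W=(B-B^*)W,\qquad m=|M| .
$$

We have $(\hat a-B^*\hat a^\dagger)|G\rangle=(B-B^*)\hat a^\dagger|G\rangle$. Taking the expectation of Eq. (7) in $|G\rangle$ gives

$$
L_{v^*}(G)-L_{v^*}(G^*)=\operatorname{Tr}\Omega MM^\top\ge\frac{\tau gN}6m^2 .\tag{A2}
$$

Direct multiplication gives

$$
(1-B^{*2})X=MV+B^*MW ,\tag{A3}
$$

and the right side has norm at most $2m\sqrt{2N}$.

Suppose now that $|\Pi X\Pi|\le2\delta$. Apply Eq. (A1) to the columns of $X$, and then to those of $X\Pi$. Since $|\Pi X|=|X\Pi|$, we get $|X|\le c(m\sqrt N+\delta)$.

For $j\notin S$, the definition of $M$ gives $|Ve_j|\le\eta\sqrt{2N}+m$. Equation (A3) then gives

$$
|X_{jj}|\le\eta|Xe_j|+|e_j^\top M|\,(\eta\sqrt{2N}+m)+\eta|MWe_j| .
$$

Also $C-C^*=(1+B)^{-1}(B-B^*)(1+B^*)^{-1}$, so $|C-C^*|\le m$. Summing squares over the sites yields

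$$
|v(G)-v^*|\le c\big[(\eta\sqrt N+m+1)\,m+\delta\big],\tag{A4}
$$

with $c$ independent of $\eta$.

**4. The algorithm.** Set $N_0=\eta^{-2}$ and take $\delta\le\eta N$. Enumerate all site sets of size at most $36/(\tau\eta)^2$. For each, enumerate the matrices $\Gamma$ in a $\delta/2$-net of the positive semidefinite matrices on that set with trace at most $N$.

For each such pair, let $\Pi$ project on the set. Start from $v=(\sqrt2p,p)$, where $p$ is the diagonal of $\Gamma$ padded with zeros. Repeat two operations:

1. Minimize $L_v$, to accuracy $g\delta^2$, over $G\ge0$ with $\operatorname{Tr}G=N$ and $|\Pi G\Pi-\Gamma|\le\delta$.
2. Replace $v$ by $v(G)$.

Discard infeasible pairs, and return the lowest-energy state found.

One pair has the set $S$ of step 2 and $|\Pi G^*\Pi-\Gamma|\le\delta/2$. For this pair, $G^*$ is feasible and Eq. (A4) applies to every feasible $G$. Initially $|p-\rho^*|\le\delta+\sqrt2\eta N$ and $|C^*|\le\sqrt N\le\eta N$. Hence $x:=|v-v^*|\le6\eta N$.

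Consider one round with $x\le6\eta N$, and put $y=|v(G)-v^*|$. Near-optimality of $G$ for $L_v$ gives

$$
L_{v^*}(G)-L_{v^*}(G^*)\le g(xy+\delta^2).\tag{A5}
$$

By Eq. (A2), $m^2\le c(xy+\delta^2)/N$. Since $y\le4N$, also $m^2\le c\eta N$. Equation (A4) becomes

$$
y\le c\sqrt\eta\,\sqrt{xy+\delta^2}+c\delta .
$$

Fix $\eta$, depending only on $\tau$, so that the first coefficient $c\sqrt\eta$ is at most $1/2$. Then $y\le x/3+c\delta$. If $\delta/N$ is below a constant depending on $\tau$, the condition $x\le6\eta N$ persists. After $O(\log(N/\delta))$ rounds, both $x$ and $y$ are at most $c\delta$.

Finally, Eq. (A5) gives

$$
\mathcal E(G)-E_G=L_{v^*}(G)-L_{v^*}(G^*)-\frac g2y^2\le cg\delta^2 .
$$

Choose $\delta$ as a sufficiently small constant times $\min(N,\sqrt{\varepsilon/g})$. The enumerated sets have bounded size, so the number of programs is at most $(n+gN^2/\varepsilon)^k$, with $k$ depending only on $\tau$. ∎
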